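# A short proof of Kon'kov's stabilization theorem for parabolic equations with a gradient term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kon'kov gave three integral conditions under which every solution of $u_t-\sum a_{ij}(x,u)u_{x_ix_j}+f(x,u,Du)=0$ tends to zero locally uniformly as $t\to\infty$. We prove this theorem by examining one minimum point of one explicit function. The proof uses only calculus, with no iteration, comparison theorem or regularization. We also correct a sign in the printed hypothesis for negative $u$, and show by an example that a correction is necessary.

## 1. The theorem

Consider the equation
$$
u_t-\sum_{i,j=1}^n a_{ij}(x,u)\,u_{x_ix_j}+f(x,u,Du)=0\qquad\text{in }\mathbb R^n\times(0,\infty),\quad n\ge1. \tag{1}
$$
Solutions are classical: $C^2$ in $x$ and $C^1$ in $t$. A *subsolution* satisfies (1) with $\le$ in place of $=$. We assume that $\sum a_{ij}(x,s)\xi_i\xi_j\ge0$ for all $x,\xi\in\mathbb R^n$ and $s\ne0$. No regularity of $a_{ij}$ or $f$ is assumed, and no initial or growth condition is imposed on $u$.

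Let $p:\mathbb R^n\to[0,\infty)$, and let $g,h:(0,\infty)\to(0,\infty)$ have positive infimum on every compact subset of $(0,\infty)$. For $\theta>1$ put
$$
q(r)=\inf_{|x|<r}p(x),\qquad g_\theta(\zeta)=\inf_{(\zeta/\theta,\,\theta\zeta)}g,\qquad h_\theta(\zeta)=\inf_{(\zeta/\theta,\,\theta\zeta)}h .
$$
The functions $g_\theta,h_\theta$ also have positive infimum on compact sets. They are measurable because the sets $\{g_\theta<c\}$ and $\{h_\theta<c\}$ are open. Assume that, for some $\theta>1$,
$$
\int_1^\infty r\,q(r)\,dr=\infty,\qquad
\int_1^\infty\frac{d\zeta}{\sqrt{\zeta\, g_\theta(\zeta)}}<\infty,\qquad
\int_1^\infty\frac{d\zeta}{h_\theta(\zeta)}<\infty. \tag{2}
$$
There is one structure condition for each sign of $u$:
$$
\pm f(x,\pm s,\pm\lambda x)\ \ge\ p(x)\,g(s)\Big(1+\sum_{i,j=1}^n|a_{ij}(x,\pm s)|\Big) \tag{3$\pm$}
$$
for all $x\in\mathbb R^n$, $s>0$ and $0\le\lambda\le p(x)h(s)$.

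**Theorem.** *Assume (2) and (3+).*

**(a)** *For all $\varepsilon,R>0$ there is $T_0$, depending only on $\varepsilon,R,p,g,h,\theta$, such that every subsolution of (1) satisfies*
$$
u(x,T)<2\varepsilon\qquad\text{for } |x|\le R,\ T\ge T_0 .
$$
*In particular, $\max\{u,0\}\to0$ uniformly on compact sets as $t\to\infty$.*

**(b)** *If (3−) also holds, then every solution of (1) tends to zero uniformly on compact sets as $t\to\infty$.*

Part (a) contains Theorem 2.2 of Kon'kov [1] exactly as printed. Part (b) is his main result, Theorem 2.1, with one sign corrected. For negative values of $u$, condition (1.2) of [1] has the gradient argument $\lambda x$, where (3−) has $-\lambda x$.

The proof of Theorem 2.1 in [1] consists of applying Theorem 2.2 to $u$ and $-u$, and this requires (3−). With the printed sign the statement is false, as Section 4.1 shows. The applications in [1] bound the gradient term through $|Du|$ only, so the correction does not affect them.

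## 2. Previous work and what is new

The second condition in (2) is a form of the condition of Keller [2] and Osserman [3] for $\Delta u\ge g(u)$. The classical method is comparison with a radial supersolution that blows up; see [4] for elliptic inequalities with weights and gradient terms. In the present theorem $g$ and $h$ need not be monotone or continuous, and $a_{ij}$ and $f$ may depend irregularly on $u$.

To my knowledge, the only previous proof of the theorem is that of [1]. It has four stages:

1. A comparison principle and a cutoff barrier give a growth lemma with three alternatives (Lemmas 3.1 and 3.2).
2. Slow and fast growth between two cylinders are treated separately, the latter by iteration over levels of $u$ (Lemmas 3.3 and 3.4).
3. A second iteration runs over dyadic radii, with a further division into cases.
4. The cases are recombined using two integral inequalities quoted from earlier work (Lemmas 3.5 and 3.6).

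Kon'kov and Shishkov [5] later proved a stabilization theorem for higher-order inequalities. Its hypotheses are different and it does not contain the theorem above. Its proof also uses a growth lemma and iteration.

**What is new** is a proof that needs none of these stages. We minimize
$$
\Phi(u)+W(\rho),\qquad \rho=\tfrac12|x|^2+T-t,
$$
where $\Phi$ and $W$ are explicit integrals of the data. The key choice is to make $\Phi$ a *concave function of $1/u$* and $W$ a concave function of $\rho$. At a minimum point, both can then be replaced by tangent lines. Thus we only differentiate a linear combination of $1/u$ and $\rho$, and the irregularity of $p,g,h$ causes no difficulty. The proof also allows degenerate matrices $(a_{ij})$, whereas [1] assumes positive definiteness.

The general idea of examining an extremum of a bounded transform of $u$ plus a penalty comes from the Omori–Yau maximum principle and the work of Cheng and Yau; see [6, 7]. Replacing a nonsmooth function by a smooth one that touches it is a device of Calabi [8]. No result from any cited paper is used below.

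## 3. Proof of the theorem

Fix $\varepsilon,R>0$.

### Step 1. Two auxiliary functions

For $\rho\ge0$ let
$$
P(\rho)=\inf\{p(x):\tfrac12|x|^2\le\rho\},\qquad W(\rho)=\int_0^\rho P(\tau)\,d\tau .
$$
We have $P(r^2/2)=q(r)$ at every continuity point of the monotone function $q$. Hence $W(r^2/2)=\int_0^r\tau q(\tau)\,d\tau$, which tends to infinity with $r$ by (2). Since $P$ is nonincreasing, it must be positive everywhere, and
$$
W(\rho)\le W(\rho_0)+P(\rho_0)(\rho-\rho_0),\qquad \rho_0P(\rho_0)\le W(\rho_0)\qquad(\rho,\rho_0\ge0). \tag{4}
$$

Next let $\kappa=2/(1-\theta^{-2})$. With a constant $A>0$ to be chosen, put
$$
m(\zeta)=\kappa\left(\frac{A}{\sqrt{\zeta\, g_\theta(\zeta)}}+\frac1{h_\theta(\zeta)}\right).
$$
By (2), $m$ is integrable on $(\varepsilon/\theta,\infty)$. For $s\ge\varepsilon$ define
$$
\Phi(s)=\int_{\varepsilon/\theta}^\infty\min\Big\{1,\frac\zeta s\Big\}\,m(\zeta)\,d\zeta,\qquad
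K(s)=\int_{\varepsilon/\theta}^{s}\zeta\,m(\zeta)\,d\zeta .
$$
The function $\Phi$ is positive, continuous and decreasing. Splitting the integral for $\Phi(z)$ at $\zeta=s$ gives $\Phi(z)\le K(s)/z+\int_s^\infty m$, with equality when $z=s$. Therefore
$$
\Phi(z)\le\Phi(s)+K(s)\Big(\frac1z-\frac1s\Big),\qquad \frac{K(s)}s\le\Phi(s)\qquad(z,s\ge\varepsilon). \tag{5}
$$
If $s/\theta<\zeta<s$, then $g_\theta(\zeta)\le g(s)$ and $h_\theta(\zeta)\le h(s)$. Since $\kappa\int_{s/\theta}^s\zeta\,d\zeta=s^2$, it follows that
$$
K(s)\ge\frac{A\,s^{3/2}}{\sqrt{g(s)}}+\frac{s^2}{h(s)}\qquad(s\ge\varepsilon). \tag{6}
$$

Both $\Phi(\varepsilon)$ and $\Phi(\varepsilon)-\Phi(2\varepsilon)$ are affine functions of $A$ with positive slope. We can therefore fix first $A$, and then $T_0$, so large that
$$
\Phi(2\varepsilon)+W(R^2/2)\ <\ \Phi(\varepsilon)\ \le\ A^2/4\ \le\ W(T_0/2). \tag{7}
$$
In particular, $R^2<T_0$.

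### Step 2. The minimum point

Suppose that a subsolution satisfies $u(x_1,T)\ge2\varepsilon$ for some $|x_1|\le R$ and $T\ge T_0$. Put $\rho(x,t)=\frac12|x|^2+T-t$. The set
$$
E=\{(x,t)\in\mathbb R^n\times[T/2,T]:\ \rho(x,t)\le T/2,\ \ u(x,t)\ge\varepsilon\}
$$
is compact and contains $(x_1,T)$. Let $(x_0,t_0)$ minimize $\Phi(u)+W(\rho)$ on $E$, and write
$$
s=u(x_0,t_0),\qquad \rho_0=\rho(x_0,t_0),\qquad K_0=K(s),\qquad P_0=P(\rho_0).
$$
Comparing with the value at $(x_1,T)$ and using (7), we get
$$
\Phi(s)+W(\rho_0)<\Phi(\varepsilon)\le A^2/4\le W(T/2). \tag{8}
$$
Both terms on the left are nonnegative, so $s>\varepsilon$ and $\rho_0<T/2$. Thus $E$ contains all points near $(x_0,t_0)$ with $t\le t_0$.

By minimality and the tangent inequalities in (4) and (5), we have on $E$
$$
0\le\Phi(u)-\Phi(s)+W(\rho)-W(\rho_0)\le K_0\Big(\frac1u-\frac1s\Big)+P_0(\rho-\rho_0).
$$
So $(x_0,t_0)$ also minimizes on $E$ the function
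$$
\psi=\frac{s^2}{u}+\lambda\rho,\qquad\text{where }\ \lambda=\frac{P_0s^2}{K_0}>0 .
$$
Consequently, at $(x_0,t_0)$,
$$
0=D\psi=-Du+\lambda x_0,\qquad 0\ge\psi_t=-u_t-\lambda,\qquad
0\le D^2\psi=-D^2u+\frac2s\,Du\otimes Du+\lambda I .
$$
With $\Lambda=\lambda+2\lambda^2|x_0|^2/s$, this gives
$$
Du=\lambda x_0,\qquad -u_t\le\Lambda,\qquad D^2u\le\Lambda I\qquad\text{at }(x_0,t_0). \tag{9}
$$

### Step 3. The contradiction

Since $\frac12|x_0|^2\le\rho_0$, we have $0<P_0\le p(x_0)$. By (6), $s^2/K_0\le h(s)$ and $s^3/K_0^2\le g(s)/A^2$. The first of these bounds gives
$$
0<\lambda\le p(x_0)h(s),
$$
so (3+) applies to $f(x_0,s,\lambda x_0)$. The second, together with (4), (5) and (8), gives
$$
\Lambda=\frac{P_0s^3}{K_0^2}\Big(\frac{K_0}s+2P_0|x_0|^2\Big)
\le\frac{p(x_0)g(s)}{A^2}\big(\Phi(s)+4W(\rho_0)\big)<p(x_0)g(s).
$$
The matrix $a=(a_{ij}(x_0,s))$ has nonnegative quadratic form. Hence the subsolution inequality at $(x_0,t_0)$ and (9) yield
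$$
f(x_0,s,\lambda x_0)\le-u_t+\sum_{i,j}a_{ij}u_{x_ix_j}\le\Lambda\,(1+\operatorname{tr}a)
<p(x_0)g(s)\Big(1+\sum_{i,j}|a_{ij}|\Big).
$$
This contradicts (3+) and proves (a).

For (b), the function $-u$ solves an equation of the form (1) with coefficients $a_{ij}(x,-s)$ and lower-order term $-f(x,-s,-\xi)$. Condition (3+) for that equation is exactly (3−). Apply (a) to $u$ and to $-u$. $\qquad\blacksquare$

## 4. Two complements

### 4.1. The printed sign must be corrected

Condition (1.2) of [1] reads
$$
f(x,\zeta,\lambda x)\operatorname{sign}\zeta\ge p(x)g(|\zeta|)\Big(1+\sum_{i,j}|a_{ij}(x,\zeta)|\Big)
\qquad\text{for }\zeta\neq0,\ \ 0\le\lambda\le p(x)h(|\zeta|).
$$
Take $a_{ij}=\delta_{ij}$, $p=1$, $g(s)=h(s)=s^3$, and
$$
f(x,\zeta,\xi)=\frac{2n\,\zeta^3}{\big(1+\frac12\max\{0,-x\cdot\xi\}\big)^3}.
$$
Then (2) holds. For $\lambda\ge0$ we have $f(x,\zeta,\lambda x)\operatorname{sign}\zeta=2n|\zeta|^3\ge(1+n)|\zeta|^3$, so the printed condition holds too.

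However, $u=-1-|x|^2$ satisfies $f(x,u,Du)=-2n=\Delta u$. It is a stationary solution of (1) and does not tend to zero. Replacing $\lambda x$ by $\lambda x\operatorname{sign}\zeta$ in the printed condition gives exactly (3±).

### 4.2. An explicit waiting time

The proof in [1] also produces a quantitative bound independent of the solution. The short proof gives one with explicit constants. Put
$$
G=\kappa\int_{\varepsilon/\theta}^\infty\frac{d\zeta}{\sqrt{\zeta\,g_\theta(\zeta)}},\qquad
H=\kappa\int_{\varepsilon/\theta}^\infty\frac{d\zeta}{h_\theta(\zeta)} .
$$
Then part (a) holds with any $T_0$ such that
$$
\int_0^{\sqrt{T_0}}r\,q(r)\,dr\ \ge\ \left(2G+\sqrt H+\sqrt{\frac{g(\varepsilon)}\varepsilon}\int_0^Rr\,q(r)\,dr\right)^2. \tag{10}
$$

To see this, let $A/2$ be the quantity in parentheses. By (5) and (6),
$$
\Phi(\varepsilon)-\Phi(2\varepsilon)\ge\frac{K(\varepsilon)}{2\varepsilon}>\frac A2\sqrt{\frac\varepsilon{g(\varepsilon)}}\ge W(R^2/2).
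$$
Also $\Phi(\varepsilon)\le AG+H\le\frac A2(2G+\sqrt H)\le A^2/4$, and (10) says that $A^2/4\le W(T_0/2)$. Thus (7) holds.

For example, for $u_t=\Delta u-|u|^{\sigma-1}u$ with $\sigma>1$, take $p=1/(n+1)$ and $g(s)=h(s)=s^\sigma$. Then (10) gives $T_0=O(\varepsilon^{1-\sigma})$ as $\varepsilon\to0$, that is, $|u|=O(t^{-1/(\sigma-1)})$ on compact sets. The solution $((\sigma-1)t)^{-1/(\sigma-1)}$ shows that this rate is exact.
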